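\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\Proof}{\noindent{\bf Proof }\,}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{Markovian loop soups: a short proof of the permanental and isomorphism theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fitzsimmons and Rosen that the loop soup local time of a transient Markov process is a permanental process, and of the accompanying isomorphism theorem. Neither symmetry nor transition densities are assumed. The proof cuts a loop in two and exchanges the pieces. The same step shows that the loop measure is invariant under loop rotation.
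\end{abstract}

\section{Introduction}\label{sec-intro}

The loop soup $\LL_\alpha$ of a Markov process $X$ is the Poisson process of closed paths with intensity $\alpha\mu$, where $\alpha>0$ and $\mu$ is the loop measure of $X$. Loop measures go back to Symanzik \cite{Sy}. The soup is due to Lawler and Werner \cite{LW} for Brownian motion, and Le Jan \cite{LJ} developed its theory for other Markov processes. Fitzsimmons and Rosen \cite{FR} found a definition of $\mu$ in terms of the local times $L^x_t$ of $X$, which makes sense when $X$ has a potential density $u(x,y)$ but no transition densities.

Their main theorem identifies the loop soup local time $\wh L^x$, the sum of the local times at $x$ of all the loops in $\LL_\alpha$. It states that $\wh L$ is an $\alpha$-permanental process with kernel $u$, in the sense of Vere-Jones \cite{VJ}. This means that for all points $x_1,\ldots,x_n$, not necessarily distinct,
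\begin{equation}
E\Big(\prod_{j=1}^n \wh L^{x_j}\Big)=\sum_{\pi\in\PP_n}\alpha^{c(\pi)}\prod_{j=1}^n u(x_j,x_{\pi(j)}).\label{perm}
\end{equation}
Here $\PP_n$ is the set of permutations of $\{1,\ldots,n\}$ and $c(\pi)$ counts the cycles of $\pi$. They also obtain a loop soup form of the Isomorphism Theorem of Dynkin \cite{D} and Eisenbaum and Kaspi \cite{EK}. We prove both results under the hypotheses of \cite{FR}.

The proof in \cite{FR} starts by computing all joint moments of the local times under $\mu$. Following Symanzik, the weight $1/t$ in the definition of $\mu$ is written as $\int_0^\infty e^{-\beta t}\,d\beta$. Kac's formula then gives a sum of products of $\beta$-potential densities, and the resolvent equation shows that this sum is a derivative in $\beta$. A sum over set partitions leads to (\ref{perm}), and a moment determinacy argument leads to the Isomorphism Theorem. Symanzik's method is used again in \cite{FLR}. The treatments in \cite{LMR} and \cite[Section 7]{R} also begin with the moments of $\mu$, and they assume transition densities.

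Our proof does not compute these moments, and uses neither $\beta$-potentials nor bridges. Let $Q^{x,y}$ be the measure on paths from $x$ to $y$ defined in (\ref{Q}) below. A loop based at $x$, cut at a visit to $y$, consists of a path from $x$ to $y$ and a path from $y$ to $x$. So does a loop based at $y$, cut at a visit to $x$. The lifetime $\zeta$ and the total local times do not depend on the order of the two pieces. Hence, for any function $H$ of these quantities,
\begin{equation}
Q^{x,x}(L^y_\infty H)=Q^{y,y}(L^x_\infty H).\label{swap0}
\end{equation}
Now divide $H$ by $\zeta$ and integrate in $x$. The left side becomes $\mu(L^y_\infty H)$. On the right the local times add up to $\zeta$, which cancels the weight and leaves $Q^{y,y}(H)$. Both theorems follow in a few lines.

Several ingredients are known. The identity $\mu(L^y_\infty H)=Q^{y,y}(H)$ is \cite[Lemma 2.2]{FR}, where it is deduced from the moments. For Markov chains it is in \cite{LJ} and \cite[Section 3.1]{CL}. The work closest to ours is that of Lupu \cite[Sections 3.2--3.4]{Lupu}, who has this identity and the concatenation property of the measures $Q^{x,y}$ for one-dimensional diffusions, starting from their bridges. Our proof of the concatenation property is the usual Markov property argument behind Kac's formula; see \cite{FP}. The use of the Palm formula in Section \ref{sec-iso} is taken from \cite{FR}, who credit Le Jan for the connection. The contribution of this note is to derive the identity directly from (\ref{swap0}), in full generality and with no prior knowledge of moments or of rotation invariance.

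Section \ref{sec-measure} contains three short lemmas on the loop measure. We prove (\ref{perm}) in Section \ref{sec-soup} and the Isomorphism Theorem in Section \ref{sec-iso}. Section \ref{sec-rot}, which is not needed for these results, applies the same exchange to whole paths. This replaces the long Laplace transform proof of rotation invariance in \cite[Section 5]{FR}.

\section{The loop measure}\label{sec-measure}

The setting is that of \cite{FR}. The state space $S$ is locally compact with a countable base, and $X=(\Omega,\FF_t,X_t,\theta_t,P^x)$ is a transient Borel right process in $S$. It has a finite, continuous, strictly positive potential density $u$ with respect to a $\sigma$-finite measure $m$:
\begin{equation}
E^x\Big(\int_0^\infty f(X_t)\,dt\Big)=\int_S u(x,y)f(y)\,dm(y),\qquad f\ge 0.\label{pot}
\end{equation}
We realize $X$ on the space $\Omega$ of right continuous paths which are absorbed in a cemetery $\Delta$ at their lifetime $\zeta$, and we put $u(\Delta,\cdot)=0$. The path $k_t\omega$ agrees with $\omega$ before time $t$ and equals $\Delta$ from then on.

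The definition of the loop measure starts from a family of local times $L^y_t$; for their construction see \cite[Section 3.6]{MR} and the opening of \cite[Section 2]{FR}. We use only their basic properties:
\begin{itemize}
\item $L^y_t(\omega)$ is jointly measurable in $(y,t,\omega)$, and $L^y_s\circ k_t=L^y_{s\wedge t}$.
\item Each $L^y$ is a continuous additive functional which grows only when $X$ is at $y$. As usual, additivity holds at stopping times $T$: almost surely on $\{T<\infty\}$, $L^y_{T+t}=L^y_T+L^y_t\circ\theta_T$ for all $t$.
\item $E^x(L^y_\infty)=u(x,y)$ for all $x,y\in S$.
\end{itemize}
Continuity and positivity of $u$ play no further role.

For measurable $F\ge0$ on $\Omega$ set
\begin{equation}
Q^{x,y}(F)=E^x\Big(\int_0^\infty F\circ k_t\,dL^y_t\Big).\label{Q}
\end{equation}
This is a measure of total mass $u(x,y)$. Since $dL^y_t$ is carried by $(0,\zeta)$, where $\zeta\circ k_t=t$, we have $0<\zeta<\infty$, $Q^{x,y}$-a.e. The loop measure is
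\begin{equation}
\mu(F)=\int_S E^x\Big(\int_0^\infty \frac1t\,F\circ k_t\,dL^x_t\Big)\,dm(x)=\int_S Q^{x,x}\Big(\frac F\zeta\Big)\,dm(x).\label{mu}
\end{equation}
It is $\sigma$-finite, because $\mu(X_0\in B,\ \zeta>\epsilon)\le\epsilon^{-1}\int_B u(x,x)\,dm(x)$.

Our first lemma is the classical occupation formula. We include the standard martingale proof.

\begin{lemma}\label{lem-occ}
For each $y\in S$, both $P^y$-a.s. and $Q^{y,y}$-a.e.,
\begin{equation}
\int_S L^x_t\,dm(x)=t\wedge\zeta,\qquad 0\le t\le\infty.\label{occ}
\end{equation}
\end{lemma}

\Proof Take a Borel set $B$ with $\int_B u(y,x)\,dm(x)<\infty$, and put
\[
M_t=\int_B L^x_t\,dm(x)-\int_0^t 1_B(X_s)\,ds.
\]
Under $P^y$ both terms are increasing, with integrable limits. Both are continuous, the first by Fubini's theorem and dominated convergence. By the Markov property and (\ref{pot}), their increments over $(t,\infty)$ have the same conditional expectation given $\FF_t$, namely $\int_B u(X_t,x)\,dm(x)$. So $M$ is a continuous martingale of finite variation with $M_0=0$. Such a martingale vanishes identically \cite[Proposition IV.1.2]{RY}.

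Since $m$ is $\sigma$-finite and $u$ is finite, we can let $B$ increase to $S$. This gives (\ref{occ}) under $P^y$. If a path satisfies (\ref{occ}) then so do all its images under the killing operators, so (\ref{occ}) also holds $Q^{y,y}$-a.e.\qed

Fix a finite or infinite sequence $x_1,x_2,\ldots$ in $S$, and write
\[
\Lambda=(\zeta,L^{x_1}_\infty,L^{x_2}_\infty,\ldots),\qquad \Lambda_t=(t,L^{x_1}_t,L^{x_2}_t,\ldots).
\]
Then $\Lambda\circ k_t=\Lambda_t$ for $t<\zeta$. Let $q^{x,y}$ be the image of $Q^{x,y}$ under $\Lambda$. In the next two lemmas $H$ is any non-negative measurable function of such a sequence.

\begin{lemma}\label{lem-cut}
For all $x,y,z\in S$,
\begin{equation}
Q^{x,z}\big(L^y_\infty\,H(\Lambda)\big)=\iint H(a+b)\,q^{x,y}(da)\,q^{y,z}(db).\label{cut}
\end{equation}
\end{lemma}

\Proof Let $\tau_r=\inf\{t: L^y_t>r\}$. This is a stopping time, and $X_{\tau_r}=y$ on $\{\tau_r<\infty\}$ by right continuity. For measurable $g\ge0$ we have the change of variables formula
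\begin{equation}
\int_0^\infty g(s)\,dL^y_s=\int_0^\infty 1_{\{\tau_r<\infty\}}\,g(\tau_r)\,dr.\label{cv}
\end{equation}
In particular $L^y_t=\int_0^\infty 1_{\{\tau_r<t\}}\,dr$. Put $h(a)=\int H(a+b)\,q^{y,z}(db)$. Then
\begin{align*}
Q^{x,z}\big(L^y_\infty\,H(\Lambda)\big)
&=E^x\Big(\int_0^\infty L^y_t\,H(\Lambda_t)\,dL^z_t\Big)\\
&=\int_0^\infty E^x\Big(1_{\{\tau_r<\infty\}}\int_{\tau_r}^\infty H(\Lambda_t)\,dL^z_t\Big)\,dr\\
&=\int_0^\infty E^x\Big(1_{\{\tau_r<\infty\}}\,h(\Lambda_{\tau_r})\Big)\,dr.
\end{align*}
The last step is the strong Markov property at $\tau_r$, together with the additivity of $L^z$ and the relation $\Lambda_{\tau_r+t}=\Lambda_{\tau_r}+\Lambda_t\circ\theta_{\tau_r}$. By (\ref{cv}) the last line equals $E^x\big(\int_0^\infty h(\Lambda_s)\,dL^y_s\big)=\int h\,dq^{x,y}$.\qed

\begin{lemma}\label{lem-key}
For all $y\in S$,
\begin{equation}
\mu\big(L^y_\infty\,H(\Lambda)\big)=Q^{y,y}\big(H(\Lambda)\big).\label{key}
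\end{equation}
\end{lemma}

\Proof When $z=x$, the right side of (\ref{cut}) is symmetric in $x$ and $y$, because $a+b=b+a$. Hence
\[
Q^{x,x}\big(L^y_\infty\,H(\Lambda)\big)=Q^{y,y}\big(L^x_\infty\,H(\Lambda)\big).
\]
We may apply this to $H(\Lambda)/\zeta$, which is again a function of $\Lambda$. Integrating in $x$, and using (\ref{mu}) on the left and Lemma \ref{lem-occ} on the right, we get
\[
\mu\big(L^y_\infty\,H(\Lambda)\big)=Q^{y,y}\Big(\frac{H(\Lambda)}{\zeta}\int_S L^x_\infty\,dm(x)\Big)=Q^{y,y}\big(H(\Lambda)\big).
\]
\qed

\section{The loop soup}\label{sec-soup}

For $\alpha>0$ let $\LL_\alpha$ be the Poisson point process on $\Omega$ with intensity $\alpha\mu$. We write $E$ for expectation with respect to it. The loop soup local time is
\begin{equation}
\wh L^x=\sum_{\omega\in\LL_\alpha}L^x_\infty(\omega).\label{soup}
\end{equation}
Lemma \ref{lem-key} with $H=1$ gives $E(\wh L^x)=\alpha\mu(L^x_\infty)=\alpha u(x,x)$, so $\wh L^x$ is almost surely finite. We need the Laplace functional of a Poisson process \cite[Theorem 3.9]{LP}: for measurable $f\ge0$,
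\begin{equation}
E\exp\Big(-\sum_{\omega\in\LL_\alpha}f(\omega)\Big)=\exp\big(-\alpha\mu(1-e^{-f})\big).\label{master}
\end{equation}

The following is \cite[Theorem 3.1]{FR}.

\begin{theorem}\label{theo-perm}
For every $\alpha>0$, $\{\wh L^x,\,x\in S\}$ is an $\alpha$-permanental process with kernel $u$. That is, (\ref{perm}) holds for all $n\ge1$ and all $x_1,\ldots,x_n\in S$.
\end{theorem}

\Proof For $\lambda\in(0,\infty)^n$ write $\lambda\cdot L=\sum_j\lambda_jL^{x_j}_\infty$ and $\lambda\cdot\wh L=\sum_j\lambda_j\wh L^{x_j}$. Set
\[
\Phi(\lambda)=E\big(e^{-\lambda\cdot\wh L}\big),\qquad v_{i,j}(\lambda)=Q^{x_i,x_j}\big(e^{-\lambda\cdot L}\big),\qquad D_k=-\frac{\partial}{\partial\lambda_k}.
\]
The functions $\Phi$ and $v_{i,j}$ are Laplace transforms of finite measures, so they can be differentiated under the integral sign any number of times. By (\ref{master}), $\log\Phi=-\alpha\mu(1-e^{-\lambda\cdot L})$, and this too can be differentiated under the integral sign because $\mu(L^{x_k}_\infty)<\infty$. Lemmas \ref{lem-key} and \ref{lem-cut} now give, respectively,
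\begin{align}
D_k\Phi&=\alpha\,\mu\big(L^{x_k}_\infty e^{-\lambda\cdot L}\big)\,\Phi=\alpha\,v_{k,k}\,\Phi,\label{rule1}\\
D_kv_{i,j}&=Q^{x_i,x_j}\big(L^{x_k}_\infty e^{-\lambda\cdot L}\big)=v_{i,k}\,v_{k,j}.\label{rule2}
\end{align}

We claim that for $1\le k\le n$,
\begin{equation}
D_k\cdots D_1\Phi=\Phi\sum_{\pi\in\PP_k}\alpha^{c(\pi)}\prod_{j=1}^k v_{j,\pi(j)}.\label{ind}
\end{equation}
For $k=1$ this is (\ref{rule1}). Assume it for some $k<n$, and apply $D_{k+1}$ to the term indexed by $\pi$, using the product rule.
\begin{itemize}
\item Differentiating $\Phi$ produces the factor $\alpha v_{k+1,k+1}$. This adds $k+1$ to $\pi$ as a new cycle.
\item Differentiating $v_{j,\pi(j)}$ replaces it by $v_{j,k+1}v_{k+1,\pi(j)}$. This inserts $k+1$ just after $j$ in an existing cycle.
\end{itemize}
Every element of $\PP_{k+1}$ arises exactly once in this way, as one sees by deleting $k+1$ from its cycle. This proves (\ref{ind}).

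For $k=n$ the left side of (\ref{ind}) is $E\big(e^{-\lambda\cdot\wh L}\prod_{j=1}^n\wh L^{x_j}\big)$. Let $\lambda\downarrow0$. By monotone convergence this tends to the left side of (\ref{perm}), while $\Phi\to1$ and $v_{i,j}\to u(x_i,x_j)$.\qed

\begin{remark}{\rm The induction is the Chinese restaurant construction of permutations, due to Dubins and Pitman; see \cite[Section 3.1]{P}. The rules (\ref{rule1}) and (\ref{rule2}) are familiar as the derivatives of a power of a determinant and of a matrix inverse, which is how permanental vectors are handled in \cite{VJ,EK}. Here they come from cutting paths.}
\end{remark}

\section{The Isomorphism Theorem}\label{sec-iso}

We use the Palm, or Mecke, formula \cite[Theorem 4.1]{LP}. For measurable $f,G\ge0$ it states that
\begin{equation}
E\Big(G(\LL_\alpha)\sum_{\omega\in\LL_\alpha}f(\omega)\Big)=\alpha\int f(\omega)\,E\big(G(\LL_\alpha+\delta_\omega)\big)\,d\mu(\omega),\label{palm}
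\end{equation}
where $\LL_\alpha+\delta_\omega$ is the soup with the loop $\omega$ added. The following is \cite[Theorem 4.1]{FR}.

\begin{theorem}[Isomorphism Theorem]\label{theo-iso}
Let $x,x_1,x_2,\ldots\in S$, and let $F$ be bounded and measurable on $R_+^\infty$. Then
\begin{equation}
E\,Q^{x,x}\Big(F\big(\wh L^{x_1}+L^{x_1}_\infty,\ \wh L^{x_2}+L^{x_2}_\infty,\ldots\big)\Big)=\frac1\alpha\,E\Big(\wh L^x\,F\big(\wh L^{x_1},\wh L^{x_2},\ldots\big)\Big).\label{iso}
\end{equation}
\end{theorem}

\Proof By linearity we may assume $F\ge0$. Put
\[
H(a_0,a_1,a_2,\ldots)=E\Big(F\big(\wh L^{x_1}+a_1,\ \wh L^{x_2}+a_2,\ldots\big)\Big).
\]
By (\ref{palm}) with $f=L^x_\infty$, the right side of (\ref{iso}) is $\mu(L^x_\infty H(\Lambda))$. By Fubini's theorem the left side is $Q^{x,x}(H(\Lambda))$. These are equal by Lemma \ref{lem-key}.\qed

\section{Invariance under loop rotation}\label{sec-rot}

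For $s\ge0$ and a path $\omega$ with $0<\zeta<\infty$, the rotated path $\rho_s\omega$ has the same lifetime as $\omega$, and $\rho_s\omega(t)=\omega((t+s)\bmod\zeta)$ for $t<\zeta$. On the remaining paths, which $\mu$ does not charge, let $\rho_s$ be the identity. We first state Lemma \ref{lem-cut} for whole paths.

\begin{lemma}\label{lem-path}
For all $x,y,z\in S$ and measurable $G\ge0$ on $\Omega\times\Omega$,
\begin{equation}
Q^{x,z}\Big(\int_0^\zeta G(k_s,\theta_s)\,dL^y_s\Big)=\iint G(\omega,\omega')\,Q^{x,y}(d\omega)\,Q^{y,z}(d\omega').\label{path}
\end{equation}
\end{lemma}

\Proof For $s<t$ we have $k_s\circ k_t=k_s$ and $\theta_s\circ k_t=k_{t-s}\circ\theta_s$. By (\ref{cv}) and the additivity of $L^z$, the left side of (\ref{path}) is therefore
\begin{align*}
&E^x\Big(\int_0^\infty\!\!\int_s^\infty G(k_s,k_{t-s}\circ\theta_s)\,dL^z_t\,dL^y_s\Big)\\
&\qquad=\int_0^\infty E^x\Big(1_{\{\tau_r<\infty\}}\int_0^\infty G(k_{\tau_r},k_t\circ\theta_{\tau_r})\,d_t(L^z_t\circ\theta_{\tau_r})\Big)\,dr.
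\end{align*}
By the strong Markov property we may replace the inner integral by $h(k_{\tau_r})$, where $h(\omega)=\int G(\omega,\omega')\,Q^{y,z}(d\omega')$. Using (\ref{cv}) once more, we obtain $Q^{x,y}(h)$.\qed

\begin{theorem}\label{theo-rot}
For all measurable $F\ge0$ on $\Omega$ and all $y\in S$,
\begin{equation}
\mu\Big(\int_0^\zeta F\circ\rho_s\,dL^y_s\Big)=Q^{y,y}(F).\label{reroot}
\end{equation}
Moreover $\mu(F\circ\rho_v)=\mu(F)$ for every $v\ge0$.
\end{theorem}

\Proof Write $\omega\oplus\omega'$ for the path which follows $\omega$ until its lifetime and then follows $\omega'$. If $0<s<\zeta(\omega)<\infty$, then
\[
\omega=k_s\omega\oplus\theta_s\omega,\qquad \rho_s\omega=\theta_s\omega\oplus k_s\omega.
\]
Two applications of Lemma \ref{lem-path} therefore give
\[
Q^{x,x}\Big(\int_0^\zeta F\circ\rho_s\,dL^y_s\Big)=\iint F(\omega'\oplus\omega)\,Q^{x,y}(d\omega)\,Q^{y,x}(d\omega')=Q^{y,y}(L^x_\infty F).
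\]
Replace $F$ by $F/\zeta$ and integrate with respect to $dm(x)$. Since $\zeta\circ\rho_s=\zeta$, (\ref{mu}) and Lemma \ref{lem-occ} yield (\ref{reroot}).

Next replace $F$ by $F/\zeta$ in (\ref{reroot}) and integrate with respect to $dm(y)$. By Lemma \ref{lem-occ}, for $\mu$-almost every path, the mixture of the measures $dL^y_s$ with respect to $dm(y)$ is Lebesgue measure on $(0,\zeta)$. Hence
\begin{equation}
\mu\Big(\frac1\zeta\int_0^\zeta F\circ\rho_s\,ds\Big)=\mu(F).\label{avg}
\end{equation}
We have $\rho_v\circ\rho_s=\rho_{v+s}$, and $s\mapsto F(\rho_s\omega)$ has period $\zeta(\omega)$. So the left side of (\ref{avg}) does not change when $F$ is replaced by $F\circ\rho_v$, and neither does the right side.\qed

\end{document}
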